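\documentclass[leqno,12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\D}{\mathcal D}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Carleson's problems in the Dunkl setting]{Carleson's convergence problems\\ in the rational Dunkl setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the Dunkl transform on $\R^N$ for an arbitrary root system and an arbitrary multiplicity function $k\geq 0$. We prove that the maximal function of a sequence of Dunkl multipliers is almost everywhere finite on $L^2(dw)$ if and only if the same holds for an explicit sequence of classical Fourier multipliers. No regularity of the multipliers is assumed. This solves Carleson's problem for the Dunkl--Schr\"odinger equation: the critical Sobolev exponent is $N/(2(N+1))$, whatever the root system and the multiplicity. We also prove the Carleson--Hunt theorem for polyhedral partial Dunkl integrals on $L^p(dw)$, in a range of $p$ which is optimal for irreducible root systems and generic polytopes.
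\end{abstract}

\maketitle

\section{Introduction}

Fix a reduced normalized root system $R\subset\R^N$ with positive part $R_+$ and reflection group $G$, and a multiplicity function $k\geq 0$. Put
$$dw(x)=w(x)\,dx,\qquad w(x)=\prod_{\alpha\in R_+}|\ip{\alpha}{x}|^{2k(\alpha)},\qquad \gamma=\sum_{\alpha\in R_+}k(\alpha),$$
and let $\mathbf N=N+2\gamma$ be the homogeneous dimension. We write $\Delta$ for the Dunkl Laplacian and $\F$ for the Dunkl transform. A function $m\in L^\infty(\R^N)$ defines a Dunkl multiplier $\T_mf=\F^{-1}(m\F f)$ on $L^2(dw)$ and a classical Fourier multiplier $m(D)$ on $L^2(dx)$.

Dziuba\'nski and Hejna \cite{DH} used the differential equations satisfied by the Dunkl kernel to show that the Hardy space of $\Delta$ is the Coifman--Weiss space built on Euclidean balls. The real-variable part of Dunkl analysis is by now well developed. It includes almost everywhere summability \cite{TX} and H\"ormander's multiplier theorem \cite{DH2}, \cite{CLWW}. These results rest on size and smoothness estimates for kernels, and they do not reach two basic questions which depend on oscillation. Does the inversion integral converge to $f$ almost everywhere? How regular must $f$ be in order that $e^{it\Delta}f\to f$ almost everywhere? The first question was answered for radial functions in \cite{Kan}, \cite{Pre}, and for $N=1$ in \cite{EY}, by means of Bessel functions. To our knowledge, both were open for general functions and general root systems.

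Our main result reduces every question of this kind in $L^2(dw)$ to a classical one, with no loss. Set
$$\omega(\xi)=\prod_{\alpha\in R_+}\min\big(1,|\ip{\alpha}{\xi}|\big)^{k(\alpha)}.$$

\begin{theorem}\label{teo:main}
For any sequence $(m_n)$ in $L^\infty(\R^N)$ the following are equivalent:
\begin{enumerate}[\rm(a)]
\item $\sup_n|\T_{m_n}f|<\infty$ a.e., for every $f\in L^2(dw)$;
\item $\sup_n|(\omega m_n)(D)\varphi|<\infty$ a.e., for every $\varphi\in L^2(dx)$;
\item $\int_{B(0,1)}\sup_n|(\omega m_n)(D)\varphi|\,dx\leq C\|\varphi\|_{L^2(dx)}$ for all $\varphi\in L^2(dx)$.
\end{enumerate}
If the $m_n$ are radial and uniformly bounded, the factor $\omega$ may be omitted in {\rm(b)} and {\rm(c)}.
\end{theorem}

For $s\geq 0$ let $H^s_\Delta=(I-\Delta)^{-s/2}L^2(dw)$ be the Dunkl--Sobolev space.

\begin{theorem}\label{teo:schr}
For $s\geq 0$ the following are equivalent:
\begin{enumerate}[\rm(i)]
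\item $e^{it_n\Delta}f\to f$ a.e., for every $f\in H^s_\Delta$ and every sequence $t_n\to0^+$;
\item for every $f\in H^s_\Delta$ the solution $e^{it\Delta}f(x)$ has a version which is continuous in $t\in\R$ for almost every $x$;
\item $\int_{B(0,1)}\sup_{0<t<1}|e^{it\Delta_{\rm eucl}}\varphi|\,dx\leq C\|\varphi\|_{H^s(\R^N)}$ for all $\varphi\in\mathcal S(\R^N)$.
\end{enumerate}
In particular, for every $R$ and $k$, conditions {\rm(i)} and {\rm(ii)} hold if $s>\frac{N}{2(N+1)}$ and fail if $s<\frac{N}{2(N+1)}$.
\end{theorem}

\begin{remark}
The last assertion follows from the known results on (iii): see \cite{Car2}, \cite{DGL}, \cite{DZ} for sufficiency and \cite{DK}, \cite{Bou} for necessity. At the endpoint $s=N/(2(N+1))$, Euclidean convergence is Carleson's theorem if $N=1$, and it has been announced for $N\geq2$ in the preprints \cite{OA}. Since (iii) does not involve $k$, it carries over to every $R$ and $k$.

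Notice that the homogeneous dimension plays no role. For example, $k=1/2$ and $R=A_{N-1}$ describe the ordinary Schr\"odinger equation on real symmetric $N\times N$ matrices with conjugation invariant data, and $s>N/(2(N+1))$ suffices there.

Theorem \ref{teo:main} also shows that Lusin's problem, on almost everywhere convergence of spherical partial integrals in $L^2$, has the same answer for all Dunkl transforms on $\R^N$ as for the Fourier transform.
\end{remark}

We turn to the inversion integral and assume $\gamma>0$. Let $P\subset\R^N$ be a compact convex polytope containing $0$ in its interior, and let $S_t=\T_{\chi_{tP}}$ for $t>0$. Denote by $\kappa$ the largest eigenvalue of the map $x\mapsto\frac12\sum_{\alpha\in R_+}k(\alpha)\ip{\alpha}{x}\alpha$, and set
$$p_0=\frac{2\kappa+1}{\kappa+1},\qquad p_1=2+\frac1\gamma .$$
This map commutes with $G$ and has trace $\gamma$. So, if $G$ acts irreducibly, then $\kappa=\gamma/N$ and $p_0=2\mathbf N/(\mathbf N+N)$.

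\begin{definition}
A point $x$ is \emph{regular} if $\ip{\alpha}{x}\neq0$ for all $\alpha\in R$. We call $P$ \emph{generic} if it has a regular vertex at which exactly $N$ edges meet, and one of the points of $\partial P$ nearest to the origin is regular.
\end{definition}

\begin{theorem}\label{teo:CH}
{\rm(A)} If $p_0<p<p_1$ and $f\in L^p(dw)$, then $S_tf\to f$ almost everywhere as $t\to\infty$. If $p_1'<p<p_1$, then moreover
\begin{equation}\label{eq:CH}
\big\|\sup_{t>0}|S_tf|\big\|_{L^p(dw)}\leq C\|f\|_{L^p(dw)}.
\end{equation}

{\rm(B)} Let $G$ act irreducibly and let $P$ be generic. If $1\leq p\leq p_0$, there is $f\in L^p(dw)$ such that $\limsup_{t\to\infty}|S_tf|=\infty$ on a set of positive measure. If $p_1\leq p<\infty$, then for almost every $x$ the functional $f\mapsto S_1f(x)$ is unbounded with respect to the norm of $L^p(dw)$.
\end{theorem}

For $p\leq2$, $S_tf(x)$ is an absolutely convergent integral of $\F f$ over $tP$, and it is continuous in $t$. For $2<p<p_1$ it is defined by density, using \eqref{eq:CH}.

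The proofs start from the first order system for the Dunkl kernel along an orbit of $G$, which was used to estimate the kernel in \cite{dJ}, \cite{RdJ}, \cite{Lan}, \cite{CLWW}. In Section \ref{sec:kernel} we iterate this system, as in the classical construction of transmutation operators. The point is that each reflection contributes an average along a root, with a density \emph{independent of the spectral variable}. Hence we may pass to absolute values after the oscillatory integral has been taken. Theorems \ref{teo:main} and \ref{teo:schr} are deduced from this in Section \ref{sec:L2}. In Section \ref{sec:Lp} we apply the same expansion in both variables and prove Theorem \ref{teo:CH}.

For $k\equiv0$, almost everywhere convergence of $S_tf$ for $1<p<\infty$ is due to Carleson \cite{Car}, Hunt \cite{Hunt}, and Fefferman \cite{Fef}. The exponent $2\mathbf N/(\mathbf N+N)$ is the counterpart of the one found by Stanton and Tomas \cite{ST} for central functions on compact Lie groups. For radial functions, the obstruction at $p_1$ goes back to Herz \cite{Herz}.

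\section{Preliminaries}

Here we collect the known results that we use. Background on Dunkl theory can be found in \cite{Dunkl} and \cite{dJ}. We have $\|\alpha\|^2=2$ for $\alpha\in R$, so that $\sigma_\alpha x=x-\ip{\alpha}{x}\alpha$. The connected components of the set of regular points are convex and are called chambers. Constants may always depend on $N$, $R$, and $k$.

\smallskip\noindent
{\bf Dunkl kernel and Dunkl transform.}
The Dunkl operators are
$$T_ef(x)=\partial_ef(x)+\sum_{\alpha\in R_+}k(\alpha)\ip{\alpha}{e}\frac{f(x)-f(\sigma_\alpha x)}{\ip{\alpha}{x}}.$$
The Dunkl kernel $E(\cdot,y)$ solves $T_ef=\ip{e}{y}f$, $f(0)=1$, and
$$\F f(\xi)=c_k^{-1}\int f(x)E(-ix,\xi)\,dw(x),\qquad c_k=\int e^{-\|x\|^2/2}\,dw(x).$$
We work with the normalized kernel
$$\psi(x,\xi)=c_k^{-1}w(x)^{1/2}w(\xi)^{1/2}E(ix,\xi).$$
It satisfies $\psi(x,\xi)=\psi(\xi,x)=\psi(gx,g\xi)$ for $g\in G$, and $\psi(tx,\xi)=\psi(x,t\xi)$ for $t>0$. For regular $x$ the equation for $E$ becomes
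\begin{equation}\label{eq:system}
\partial_{e,x}\psi(x,\xi)=i\ip{e}{\xi}\psi(x,\xi)+\sum_{\alpha\in R_+}k(\alpha)\frac{\ip{\alpha}{e}}{\ip{\alpha}{x}}\psi(\sigma_\alpha x,\xi).
\end{equation}
Set
$$\U u(x)=\int\psi(x,\xi)u(\xi)\,d\xi,\qquad u^\vee(x)=\int e^{i\ip{x}{\xi}}u(\xi)\,d\xi.$$
By the Plancherel theorem $\U$ is unitary on $L^2(dx)$, and
\begin{equation}\label{eq:conj}
w^{1/2}\T_mf=\U(mu)\qquad\text{for }u=w^{1/2}\F f.
\end{equation}
If $\phi\in C_c^\infty(\R^N)$, then $\T_\phi$ is bounded on $L^p(dw)$ for $1<p<\infty$; see \cite[Theorem 1.2]{DH2}.

\smallskip\noindent
{\bf Known estimates.}
By \cite[Proposition 1.2]{CLWW}, for $\|x\|=1$ and all $\xi$ one has
$w(x)^{1/2}|E(ix,\xi)|\leq C\prod_{\alpha\in R_+}(1+|\ip{\alpha}{\xi}|)^{-k(\alpha)}$. By homogeneity,
\begin{equation}\label{eq:bound}
|\psi(x,\xi)|\leq C\omega(\|x\|\xi)\leq C\min\big(1,(1+\|x\|)^\gamma\omega(\xi)\big),\qquad x,\xi\in\R^N.
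\end{equation}
The heat kernel of $\Delta$ satisfies $h_1(\xi,\xi)\geq c\,w(B(\xi,1))^{-1}$; see \cite[Section 4]{ADH}. Since $w(B(\xi,1))\sim\prod_{\alpha\in R_+}(1+|\ip{\alpha}{\xi}|)^{2k(\alpha)}$, this gives
\begin{equation}\label{eq:heat}
\int|\psi(x,\xi)|^2e^{-\|x\|^2}dx=w(\xi)h_1(\xi,\xi)\geq c\,\omega(\xi)^2.
\end{equation}
Finally, let $\xi$ be regular and $\delta>0$. By \cite[Theorem 1]{RdJ}, with the constant determined in Section 1 of that paper,
\begin{equation}\label{eq:limit}
e^{-i\ip{x}{\xi}}\psi(x,\xi)\longrightarrow i^{-\gamma}(2\pi)^{-N/2}
\end{equation}
when $x\to\infty$ in the chamber of $\xi$ with $\min_{\alpha\in R}|\ip{\alpha}{x}|>\delta\|x\|$.

\smallskip\noindent
{\bf Weights.}
Let $\D$ be a finite set of nonzero vectors and $1<p<\infty$. We write $v\in A_p(\D)$ if $0<v<\infty$ a.e. and, for each $e\in\D$, the restrictions of $v$ to almost all lines parallel to $e$ belong to $A_p(\R)$, with constants bounded by a number $[v]$. Then $v^{1-p'}\in A_{p'}(\D)$. Put
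$$M_eF(x)=\sup_{r>0}\frac1{2r}\int_{-r}^r|F(x-\tau e)|\,d\tau,\qquad M_\D F=\max_{e\in\D}M_eF.$$
The following facts follow from the one-dimensional theory and Fubini's theorem. In them $v\in A_p(\D)$, $e\in\D$, and the constants depend on $v$ only through $[v]$.
\begin{enumerate}[(W1)]
\item $M_\D$ is bounded on $L^p(v)$ and on $L^p(v;\ell^2)$ \cite{AJ}.
\item If $\mu\in L^\infty(\R)$ has uniformly bounded variation on dyadic intervals, then $\mu(\ip{e}{D})$ is bounded on $L^p(v)$ \cite{Kur}.
\item The operator $\varphi\mapsto\sup_{t}|\chi_{(-\infty,t]}(\ip{e}{D})\varphi|$ is bounded on $L^p(v)$ \cite{HY}, \cite{Gra}.
\item There is $s>1$ with $v\in A_{p/s}(\D)$ and $v^s\in A_p(\D)$ \cite{GR}.
\end{enumerate}

\smallskip\noindent
{\bf Banach's continuity principle.}
Let $L_n$ be linear operators from a Banach space to measurable functions on a set $K$ of finite measure, each continuous in measure. If $\sup_n|L_nf|<\infty$ a.e. for every $f$, then
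$$\lim_{\lambda\to\infty}\ \sup_{\|f\|\leq1}\big|\{x\in K:\sup\nolimits_n|L_nf(x)|>\lambda\}\big|=0.$$

\section{Estimates of the Dunkl kernel}\label{sec:kernel}

The aim of this section is the following pointwise comparison of Dunkl integrals with Fourier integrals.

\begin{theorem}\label{teo:local}
Let $x_0$ be regular. There are $C,\varepsilon_0>0$ such that
\begin{equation}\label{eq:size}
C^{-1}\omega(\xi)\leq\max_{g\in G}|\psi(gx_0,\xi)|\leq C\omega(\xi),\qquad\xi\in\R^N.
\end{equation}
Moreover, for each ball $B=B(0,\varepsilon)$ with $\varepsilon\leq\varepsilon_0$ there is a positive measure $\nu_\varepsilon$, of mass at most $C\varepsilon$, with the following property. If $u\in L^1(dx)$ and $\varphi_g=(\psi(gx_0,\cdot)u)^\vee$, then
\begin{equation}\label{eq:local}
|\U u(gx_0+y)-\varphi_g(y)|\leq\nu_\varepsilon*\Big(\chi_B\max_{g'\in G}|\varphi_{g'}|\Big)(y),\qquad y\in B,\ g\in G.
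\end{equation}
\end{theorem}

Here $*$ is the ordinary convolution. Because $\nu_\varepsilon$ is positive and does not depend on $u$, the estimate survives taking suprema over arbitrary families of functions $u$.

Given $g\in G$ and $\alpha_1,\dots,\alpha_L\in R_+$, we write
$$g_0=g,\qquad g_l=g\sigma_{\alpha_1}\cdots\sigma_{\alpha_l},\qquad\beta_l=g_{l-1}\alpha_l\in R,$$
so that
\begin{equation}\label{eq:step}
g_lz=g_{l-1}z-\ip{\alpha_l}{z}\beta_l,\qquad z\in\R^N.
\end{equation}
Let $\Sigma_L=\{1>t_1>\dots>t_L>0\}$.

\begin{lemma}\label{lem:series}
Let $x_0$ and $x_0+h$ lie in the same chamber, and put
$$q_\alpha(t)=\frac{k(\alpha)\ip{\alpha}{h}}{\ip{\alpha}{x_0+th}},\qquad \eta=gh-\sum_{l=1}^Lt_l\ip{\alpha_l}{h}\beta_l.$$
Then $\|\eta\|\leq\|h\|$ on $\Sigma_L$, and
\begin{equation}\label{eq:series}
\psi(g(x_0+h),\xi)=\sum_{L=0}^\infty\ \sum_{\alpha_1,\dots,\alpha_L\in R_+}\psi(g_Lx_0,\xi)\int_{\Sigma_L}e^{i\ip{\eta}{\xi}}\prod_{l=1}^Lq_{\alpha_l}(t_l)\,dt.
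\end{equation}
The term with $L=0$ is $\psi(gx_0,\xi)e^{i\ip{gh}{\xi}}$. The terms of length $L$ contribute at most $(Q^L/L!)\max_{g'}|\psi(g'x_0,\xi)|$, where $Q=\sum_\alpha\int_0^1|q_\alpha|\,dt$.
\end{lemma}

\begin{proof}
Let $\Psi_g(t)=\psi(g(x_0+th),\xi)$. Since $\sigma_{g\alpha}g=g\sigma_\alpha$, equation \eqref{eq:system} gives
$\Psi_g'=i\ip{gh}{\xi}\Psi_g+\sum_\alpha q_\alpha\Psi_{g\sigma_\alpha}$. Hence
$$\Psi_g(t)=e^{it\ip{gh}{\xi}}\Psi_g(0)+\sum_{\alpha\in R_+}\int_0^te^{i(t-t_1)\ip{gh}{\xi}}q_\alpha(t_1)\Psi_{g\sigma_\alpha}(t_1)\,dt_1.$$
We iterate this identity, starting from $t=1$. The exponentials have modulus one, so the terms obey the stated bound and the remainder is $O(Q^L/L!)$. The term of length $L$ carries the exponential $e^{i\ip{\eta}{\xi}}$ with
$$\eta=(1-t_1)g_0h+(t_1-t_2)g_1h+\dots+t_Lg_Lh.$$
This is a convex combination of vectors of length $\|h\|$, and by \eqref{eq:step} it is the vector in the statement.
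\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:local}]
The upper bound in \eqref{eq:size} is contained in \eqref{eq:bound}. By \eqref{eq:bound} there is a compact $G$-invariant set $K$ of regular points, independent of $\xi$, whose complement contributes at most $c\,\omega(\xi)^2/2$ to the integral in \eqref{eq:heat}. Thus $\max_{x\in K}|\psi(x,\xi)|\geq c'\omega(\xi)$. Each $x\in K$ has the form $g(x_0+h)$ with $x_0+h$ in a fixed compact subset of the chamber of $x_0$. So Lemma \ref{lem:series} gives $|\psi(x,\xi)|\leq C\max_{g'}|\psi(g'x_0,\xi)|$ on $K$, and \eqref{eq:size} follows.

If $\varepsilon_0$ is small and $\|h\|<\varepsilon\leq\varepsilon_0$, then $|q_\alpha(t)|\leq C_0|\ip{\alpha}{h}|$ and $|\ip{\alpha}{h}|\leq2\varepsilon$. Take $h=g^{-1}y$, multiply \eqref{eq:series} by $u(\xi)$, and integrate. We get
$$\U u(gx_0+y)-\varphi_g(y)=\sum_{L\geq1}\ \sum_{\alpha_1,\dots,\alpha_L}\int_{\Sigma_L}\varphi_{g_L}\Big(y-\sum_lt_l\ip{\alpha_l}{h}\beta_l\Big)\prod_lq_{\alpha_l}(t_l)\,dt.$$
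The argument of $\varphi_{g_L}$ lies in $B$, so we may majorize $|\varphi_{g_L}|$ by $F=\chi_B\max_{g'}|\varphi_{g'}|$. After that we enlarge $\Sigma_L$ to $[0,1]^L$ and substitute $\tau_l=t_l\ip{\alpha_l}{h}$. Each integral is then at most
$$C_0^L\int_{[-2\varepsilon,2\varepsilon]^L}F\Big(y-\sum_l\tau_l\beta_l\Big)d\tau.$$
For fixed $g$, the sequence $(\beta_l)$ determines $(\alpha_l)$. Hence \eqref{eq:local} holds with $\nu_\varepsilon=\sum_{L\geq1}\nu^{*L}$, where $\nu=C_0\sum_{\beta\in R}\int_{-2\varepsilon}^{2\varepsilon}\delta_{\tau\beta}\,d\tau$. The mass of $\nu$ is $4C_0|R|\varepsilon$, which is at most $1/2$ if $\varepsilon_0$ is small.
\end{proof}

\section{Convergence in $L^2$ - proofs of Theorems \ref{teo:main} and \ref{teo:schr}}\label{sec:L2}

\noindent
{\bf Stein's maximal principle.}
For a ball $B$ and a finite family $\mu=(\mu_n)$ in $L^\infty(\R^N)$, put $\mu^*\varphi=\max_n|\mu_n(D)\varphi|$ and
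$$A_B(\mu)=\sup_{\|\varphi\|_2\leq1}\frac1{|B|}\int_B\mu^*\varphi\,dx.$$
Clearly $A_B$ is subadditive, and $A_B(\rho\mu)\leq\|\rho\|_\infty A_B(\mu)$ for $\rho\in L^\infty$. We need the principle of \cite{St} with a constant independent of the ball, so we include the argument.

\begin{lemma}\label{lem:Stein}
There is $c_0=c_0(N)>0$ such that for all $B$ and $\mu$ one can find $\varphi$ with $\|\varphi\|_2\leq1$, with compactly supported Fourier transform, and with
$$\big|\{y\in B:\mu^*\varphi(y)\geq c_0A_B(\mu)\}\big|\geq c_0|B|.$$
\end{lemma}

\begin{proof}
We may assume that $A=A_B(\mu)>0$. Choose $\varphi_0$ with $\|\varphi_0\|_2\leq1$ and compact spectrum, such that the mean of $\mu^*\varphi_0$ over $B$ is at least $A/2$. There is $\lambda\geq A/4$ for which $Y=\{y\in B:\mu^*\varphi_0>\lambda\}$ satisfies
$$\delta:=|Y|/|B|\geq A^2/(32\lambda^2),$$
since otherwise the mean would be at most $A/4+A/8$.

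Let $J=\lceil1/\delta\rceil\leq2/\delta$ and $\varphi_1=\sum_{j=1}^J\epsilon_j\varphi_0(\cdot-z_j)$. Here the $\epsilon_j$ are random signs, the $z_j$ are uniformly distributed in $B(0,2r)$, where $r$ is the radius of $B$, and all these variables are independent. A point $y\in B$ lies in some $Y+z_j$ with probability at least $c_1=1-\exp(-2^{-N})$. If it does, then $\mu^*\varphi_1(y)>\lambda$ for at least one of the two values of $\epsilon_j$. So $X=|\{y\in B:\mu^*\varphi_1>\lambda\}|/|B|$ has expectation at least $c_1/2$, while $\|\varphi_1\|_2^2$ has expectation at most $J$.

Hence $X-c_1\|\varphi_1\|_2^2/(4J)\geq c_1/4$ for some realization. For it we have $X\geq c_1/4$ and $\|\varphi_1\|_2^2\leq4J/c_1$. Since $\lambda(c_1/4J)^{1/2}\geq Ac_1^{1/2}/16$, the function $\varphi=(c_1/4J)^{1/2}\varphi_1$ works with $c_0=c_1/16$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main}]
Conditions (b) and (c) are equivalent by Lemma \ref{lem:Stein}, Banach's principle, and translation invariance. Translation invariance also shows that any ball may be used in (c).

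Assume (c). Let $x_0$ be regular, let $B$ be as in Theorem \ref{teo:local}, and let $u\in L^2(dx)$ have compact support. For $n_0\in\mathbb N$ set
$$V_g=\max_{n\leq n_0}|(\psi(gx_0,\cdot)m_nu)^\vee|.$$
Applying \eqref{eq:local} to each $m_nu$, we obtain
\begin{equation}\label{eq:compare}
\int_B\Big|\max_{n\leq n_0}|\U(m_nu)(gx_0+y)|-V_g(y)\Big|\,dy\leq C\varepsilon\sum_{g'\in G}\int_BV_{g'}\,dy.
\end{equation}
By \eqref{eq:size}, $\psi(gx_0,\cdot)$ is $\omega$ times a bounded function. So (c) gives $\int_BV_g\,dy\leq C\|u\|_2$, and therefore
$$\int_{x_0+B}\max_{n\leq n_0}|\U(m_nu)|\,dx\leq C\|u\|_2$$
with $C$ independent of $n_0$. This extends to all $u\in L^2(dx)$ by density. Letting $n_0\to\infty$ and using \eqref{eq:conj}, we get (a), because almost every point is regular.

Assume (a). Fix a regular $x_0$, and fix $\varepsilon\leq\varepsilon_0$ so small that $C\varepsilon|G|\leq c_0^2/4$ in \eqref{eq:compare}. Given $n_0$, let
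$$A=\max_{g\in G}A_B\big((\psi(gx_0,\cdot)m_n)_{n\leq n_0}\big),$$
and let $g$ attain the maximum. Take $\varphi=u^\vee$ from Lemma \ref{lem:Stein} for the corresponding family. Then $\|u\|_2\leq1$, and $V_g\geq c_0A$ on a subset of $B$ of measure at least $c_0|B|$. By the choice of $g$ and $\varepsilon$, the right side of \eqref{eq:compare} is at most $c_0^2A|B|/4$. Chebyshev's inequality now yields
$$\Big|\Big\{y\in B:\max_{n\leq n_0}|\U(m_nu)(gx_0+y)|\geq\frac{c_0A}2\Big\}\Big|\geq\frac{c_0|B|}2.$$
By (a) and Banach's principle on $\bigcup_{g'}(g'x_0+B)$, the number $A$ is bounded independently of $n_0$. The lower bound in \eqref{eq:size} allows us to write $\omega=\sum_{g'}\rho_{g'}\psi(g'x_0,\cdot)$ with bounded functions $\rho_{g'}$. Hence $A_B((\omega m_n)_{n\leq n_0})\leq CA$, and (c) follows.

Finally, let the $m_n$ be radial and uniformly bounded. Condition (c) without $\omega$ obviously implies (c). Conversely, $\omega=1$ on a set $\{\xi\in\Gamma:\|\xi\|\geq r\}$, where $\Gamma$ is an open cone. So (c) gives the estimate without $\omega$ for functions with spectrum in this set, or in any of its images under $O(N)$. Finitely many images cover $\{\|\xi\|\geq r\}$. For $\varphi$ with spectrum in $B(0,r)$ we have $\|m_n(D)\varphi\|_\infty\leq C\|\varphi\|_2$. Thus (c) holds without $\omega$, and this is again equivalent to (b) without $\omega$.
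\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:schr}]
We use the radial, uniformly bounded multipliers $m_t(\xi)=e^{-it\|\xi\|^2}(1+\|\xi\|^2)^{-s/2}$. By the group property, the interval $(0,1)$ in (iii) may be replaced by any bounded open interval.

Assume (iii), and let $I$ be a bounded interval. By Theorem \ref{teo:main} and Banach's principle, $\sup_{t\in I\cap\mathbb Q}|e^{it\Delta}f|$ tends to zero locally in measure as $f\to0$ in $H^s_\Delta$. Approximate $f\in H^s_\Delta$ by functions $f_j$ with $\F f_j$ compactly supported. The solutions $e^{it\Delta}f_j(x)$ are continuous, and a subsequence converges locally uniformly in $t$ for almost every $x$. This proves (ii), and (ii) implies (i).

If (iii) fails, there are finite sets $F_j\subset(0,1/j)$ with $A_{B(0,1)}((m_t)_{t\in F_j})\geq j$. Arrange $\bigcup_jF_j$ in a sequence $t_n\to0^+$. By Theorem \ref{teo:main} there is $f\in H^s_\Delta$ with $\sup_n|e^{it_n\Delta}f|=\infty$ on a set of positive measure, so (i) fails.
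\end{proof}

\section{Convergence in $L^p$ - proof of Theorem \ref{teo:CH}}\label{sec:Lp}

\noindent
{\bf Transference of weighted maximal inequalities.}
For $0<\theta\leq1/4$ divide $\R\setminus\{0\}$ into the intervals $\pm[(1+\theta)^j,(1+\theta)^{j+1})$, $j\in\mathbb Z$. A \emph{cell} is a nonempty set
$$\Omega=\{x:\ip{\alpha}{x}\in I_\alpha\text{ for all }\alpha\in R_+\},$$
where each $I_\alpha$ is one of these intervals. The cells are convex and partition the set of regular points. If $x$ and $x'$ lie in one cell, then $|\ip{\alpha}{x}/\ip{\alpha}{x'}-1|\leq\theta$ for all $\alpha\in R$.

\begin{lemma}\label{lem:mult}
Let $a_x(\xi)=e^{-i\ip{x}{\xi}}\psi(x,\xi)$, $1<p<\infty$, and $v\in A_p(R)$. Then
$$\|a_x(D)\varphi\|_{L^p(v)}\leq C\|\varphi\|_{L^p(v)},\qquad\varphi\in L^2(dx),\ x\in\R^N,$$
where $C$ depends only on $p$ and $[v]$.
\end{lemma}

\begin{proof}
Fix a cell $\Omega$ and $\xi_0\in\Omega$. We apply Lemma \ref{lem:series} in the second variable of $\psi$, with $g=\mathrm{id}$. For $\xi\in\Omega$ it gives
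$$a_x(\xi)=e^{-i\ip{x}{\xi_0}}\sum_{L\geq0}\ \sum_{\alpha_1,\dots,\alpha_L}\psi(x,g_L\xi_0)\int_{\Sigma_L}\prod_{l=1}^L\frac{k(\alpha_l)z_l}{1+t_lz_l}\,e^{-it_l\ip{\beta_l}{x}\ip{\alpha_l}{\xi-\xi_0}}\,dt,$$
where $z_l=\ip{\alpha_l}{\xi}/\ip{\alpha_l}{\xi_0}-1$. The series converges uniformly on $\Omega$.

Since $|z_l|\leq\theta$ on $\Omega$, we may insert factors $\phi(z_l/\theta)$, where $\phi\in C_c^\infty(-2,2)$ equals $1$ on $[-1,1]$. The Fourier multiplier $\phi(z_l/\theta)z_l/(1+t_lz_l)$ is a convolution along the line $\R\alpha_l$. Its kernel is bounded by $C\theta\lambda(1+\lambda|\tau|)^{-2}$, where $\lambda=\theta|\ip{\alpha_l}{\xi_0}|$, uniformly in $t_l$. Up to a constant of modulus one, the $l$-th exponential is the translation by $t_l\ip{\beta_l}{x}\alpha_l$.

We apply these operators to $\varphi_\Omega=\chi_\Omega(D)\varphi$, take absolute values, and enlarge $\Sigma_L$ to $[0,1]^L$. Each translation then becomes an average over a segment, which is dominated by $2M_{\alpha_l}$. Since $\psi$ is bounded, we get
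\begin{equation}\label{eq:cell1}
|a_x(D)\varphi_\Omega|\leq C\sum_{L\geq0}(C\theta)^LM_R^{2L}|\varphi_\Omega|\quad\text{a.e.},
\end{equation}
with $C$ independent of $x$, $\Omega$, and $\theta$. By (W1) we can fix $\theta$, depending only on $p$ and $[v]$, so that the right side defines a bounded operator on $L^p(v;\ell^2)$.

Applying (W2) with independent random signs for each $\alpha\in R_+$, and then Khintchine's inequality, we get
$\|(\sum_\Omega|\varphi_\Omega|^2)^{1/2}\|_{L^p(v)}\leq C\|\varphi\|_{L^p(v)}$.
The reverse inequality, for $\varphi\in L^2(dx)$, follows by duality. Together with \eqref{eq:cell1} these prove the lemma.
\end{proof}

For the single multiplier $m=1$ and the Hankel transform, estimate \eqref{eq:half} below is the transplantation theorem of Guy \cite{Guy}.

\begin{proposition}\label{prop:transfer}
Let $R\subset\D$ and $1<p<\infty$. Suppose that a sequence $(m_n)$ in $L^\infty(\R^N)$ satisfies
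$$\big\|\sup_n|m_n(D)\varphi|\big\|_{L^p(v)}\leq C\|\varphi\|_{L^p(v)}$$
for all $v\in A_p(\D)$, with $C$ depending on $v$ only through $[v]$. Then for every $v\in A_p(\D)$ we have
$$\big\|w^{1/2}\sup_n|\T_{m_n}f|\big\|_{L^p(v)}\leq C'\|w^{1/2}f\|_{L^p(v)},\qquad f\in L^2(dw).$$
\end{proposition}

\begin{proof}
We may assume that the sequence is finite. We first show that
\begin{equation}\label{eq:half}
\big\|\max_n|\U(m_nu)|\big\|_{L^p(v)}\leq C\|u^\vee\|_{L^p(v)},\qquad u\in L^2(dx).
\end{equation}
Choose a point $x_\Omega$ in each cell, and set
$$F_\Omega=\max_{g\in G}\max_n|m_n(D)a_{gx_\Omega}(D)u^\vee|,\qquad
\rho_\Omega(x)=\exp\Big(-\epsilon\sum_{\alpha\in R_+}\Big|\log\frac{|\ip{\alpha}{x}|}{|\ip{\alpha}{x_\Omega}|}\Big|\Big).$$
On almost every line in a given direction, the BMO norm of $\log\rho_\Omega$ is at most $C\epsilon$. By the John--Nirenberg inequality, (W4), and H\"older's inequality, we can fix $\epsilon>0$ so that $v\rho_\Omega\in A_p(\D)$ uniformly in $\Omega$ and $\theta$. By (W4) again, we fix $1<s<\min(p,2)$ so that $v\rho_\Omega\in A_{p/s}(\D)$ uniformly.

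Let $u\in L^1\cap L^2$ and $x\in\Omega$. We use Lemma \ref{lem:series} with $x_0=x_\Omega$, $h=x-x_0$, and $g=\mathrm{id}$. We have
$$\psi(g_Lx_0,\xi)e^{i\ip{\eta}{\xi}}=a_{g_Lx_0}(\xi)e^{i\ip{g_Lx_0+\eta}{\xi}},\qquad g_Lx_0+\eta=x-\sum_l\ip{\alpha_l}{x_0+t_lh}\beta_l,$$
the second identity by \eqref{eq:step}. Therefore
$$\max_n|\U(m_nu)(x)|\leq\sum_{L\geq0}\ \sum_{\alpha_1,\dots,\alpha_L}\int_{[0,1]^L}F_\Omega\Big(x-\sum_l\ip{\alpha_l}{x_0+t_lh}\beta_l\Big)\prod_l|q_{\alpha_l}(t_l)|\,dt.$$
The substitution $\tau=|\ip{\alpha}{x_0+th}|$ turns $|q_\alpha(t)|\,dt$ into $k(\alpha)\,d\tau/\tau$ on a part of an interval $[r,(1+\theta)r]$. By H\"older's inequality, for $F\geq0$,
$$\int_r^{(1+\theta)r}F(y\pm\tau\beta)\frac{d\tau}\tau\leq4\theta^{1-1/s}\big(M_\beta(F^s)(y)\big)^{1/s}.$$
Consequently,
\begin{equation}\label{eq:cell2}
\max_n|\U(m_nu)|\leq\sum_{L\geq0}(C\theta^{1-1/s})^L\big(M_R^L(F_\Omega^s)\big)^{1/s}\quad\text{on }\Omega.
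\end{equation}
Fix $\theta$ so small that the right side is a bounded operator of $F_\Omega$ on $L^2(dx)$, and on all the spaces $L^p(v\rho_\Omega)$ with a uniform bound. By density, \eqref{eq:cell2} then holds a.e. for every $u\in L^2(dx)$.

We have $\rho_\Omega\geq c$ on $\Omega$. Summing geometric series, one for each $\alpha$, we also get $\sum_\Omega\rho_\Omega\leq C$. Hence, by \eqref{eq:cell2}, the hypothesis, and Lemma \ref{lem:mult},
$$\big\|\max_n|\U(m_nu)|\big\|_{L^p(v)}^p\leq C\sum_\Omega\|F_\Omega\|^p_{L^p(v\rho_\Omega)}\leq C\sum_\Omega\|u^\vee\|^p_{L^p(v\rho_\Omega)}\leq C\|u^\vee\|^p_{L^p(v)}.$$
This is \eqref{eq:half}.

The single multiplier $m=1$ satisfies the hypothesis for every exponent. So for $u,u_1\in L^2(dx)$,
$$(2\pi)^{-N}|\ip{u^\vee}{u_1^\vee}|=|\ip{\U u}{\U u_1}|\leq C\|\U u\|_{L^p(v)}\|u_1^\vee\|_{L^{p'}(v^{1-p'})}.$$
Thus $\|u^\vee\|_{L^p(v)}\leq C\|\U u\|_{L^p(v)}$. Inserting this in \eqref{eq:half} and using \eqref{eq:conj} completes the proof.
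\end{proof}

\noindent
{\bf Proof of part (A).}
Write $P=\{\xi:\ip{\xi}{n_j}\leq1\text{ for all }j\}$ with finitely many distinct nonzero vectors $n_j$. Following \cite{Fef}, we have almost everywhere
$$\chi_{tP}(\xi)=\sum_j\chi_{(-\infty,t]}(\ip{n_j}{\xi})\prod_{i\neq j}\chi_{(-\infty,0]}(\ip{n_i-n_j}{\xi}).$$
Let $\D$ consist of $R$, the $n_j$, and the $n_i-n_j$ with $i\neq j$. By (W2) and (W3), Proposition \ref{prop:transfer} applies to the multipliers $\chi_{tP}$ with rational $t>0$. Since $S_tf(x)$ is continuous in $t$,
\begin{equation}\label{eq:weighted}
\big\|w^{1/2}\sup_{t>0}|S_tf|\big\|_{L^r(v)}\leq C\|w^{1/2}f\|_{L^r(v)},\qquad1<r<\infty,\ v\in A_r(\D).
\end{equation}
For Schwartz functions $S_tf\to f$ everywhere. So it suffices to find, for each $p$, an exponent $r$ and a weight $v$ for which the right side is at most $C\|f\|_{L^p(dw)}$.

Let $2\leq p<p_1$, so that $b=(p-2)\gamma<1$. On a line not contained in a reflecting hyperplane, $v=w^{1-p/2}$ is a weighted geometric mean of a constant and of functions $|\tau-\tau_j|^{-b}$. These are $A_1$ weights with uniform constants, hence so is $v$, by H\"older's inequality. Thus $w^{1-p/2}\in A_p(\D)$. Since $(w^{1-p/2})^{1-p'}=w^{1-p'/2}$, the same is true for $p_1'<p\leq2$. For this weight and $r=p$, inequality \eqref{eq:weighted} is exactly \eqref{eq:CH}.

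Now let $p_0<p<2$. We claim that
\begin{equation}\label{eq:BL}
\sup_{z\in\R^N}\int_{B(z,1)}w^{-b}\,dx<\infty\qquad\text{if }0\leq2b\kappa<1.
\end{equation}
The Brascamp--Lieb inequality in the form of Ball \cite{Ball} states that
$$\int_{\R^N}\prod_if_i(\ip{e_i}{x})^{c_i}dx\leq\prod_i\Big(\int_\R f_i\Big)^{c_i}$$
for $f_i\geq0$, $c_i>0$, and unit vectors $e_i$ with $\sum_ic_i\,e_i\otimes e_i=I$. Take the vectors $\alpha/\sqrt2$, for $\alpha\in R_+$ with $k(\alpha)>0$, with the coefficients $k(\alpha)/\kappa$. By the definition of $\kappa$ their contribution is at most $I$, so we can complete the decomposition with further vectors. Let $f_i$ be the indicator function of $\{|\tau-\ip{e_i}{z}|\leq1\}$, multiplied by $|\tau|^{-2b\kappa}$ when $e_i$ comes from a root. This gives \eqref{eq:BL}.

For $1<r<p$ put $q=p/(p-r)$ and $b=r(2-p)/(2(p-r))$. The condition $p>p_0$ means that $(2-p)\kappa<p-1$, so $2b\kappa<1$ if $r$ is close to $1$. Fix such an $r$. We construct $v$ by the algorithm of Rubio de Francia (see \cite{GR}). Let $A$ be the norm of $M_\D$ on $L^q(dx)$, and put
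$$v=\sum_{L\geq0}(2A)^{-L}M_\D^L\big(e^{-\|\cdot\|}\big).$$
Then $v\in L^q(dx)$, $0<v(x+y)\leq e^{\|y\|}v(x)$, and $M_\D v\leq2Av$. The last property gives $v\in A_r(\D)$. The first two, together with \eqref{eq:BL}, give $\int v^qw^{-b}\,dx<\infty$. By H\"older's inequality,
$$\int|f|^rw^{r/2}v\,dx\leq\|f\|_{L^p(dw)}^r\Big(\int v^qw^{-b}\,dx\Big)^{1/q}\leq C\|f\|^r_{L^p(dw)}.$$
This proves (A). \qed

\smallskip\noindent
{\bf Proof of part (B) for $p\leq p_0$.}
By \eqref{eq:system} and the symmetries of $\psi$, if $u\in C_c^\infty$ is supported in a chamber, then
\begin{equation}\label{eq:parts}
i\ip{x}{e}\,u\,\psi(x,\cdot)=\partial_e\big(u\,\psi(x,\cdot)\big)-(\partial_eu)\psi(x,\cdot)-\sum_{\alpha\in R_+}u_\alpha\,\psi(\sigma_\alpha x,\cdot),
\end{equation}
where $u_\alpha(\xi)=k(\alpha)\ip{\alpha}{e}u(\xi)/\ip{\alpha}{\xi}$.

Let $\zeta$ be a regular vertex with edge directions $e_1,\dots,e_N$. Let $U$ be a ball about $\zeta$, contained in a chamber, in which $P$ coincides with the cone $\zeta+\sum_j[0,\infty)e_j$. Choose a closed ball $B$ in the same chamber such that $\ip{gx}{e_j}\neq0$ for all $x\in B$, $g\in G$, and $j$. For $u\in C_c^\infty(U)$ and $0\leq d\leq N$ set
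$$I_d(x,u)=\int_{[0,\infty)^d}\big(u\,\psi(x,\cdot)\big)\Big(\zeta+\sum_{j\leq d}\tau_je_j\Big)d\tau.$$
For $d\geq1$, integration of \eqref{eq:parts} with $e=e_d$ gives
$$i\ip{x}{e_d}I_d(x,u)=-I_{d-1}(x,u)-I_d(x,\partial_{e_d}u)-\sum_\alpha I_d(\sigma_\alpha x,u_\alpha).$$
Since $\psi$ is bounded, induction on $j$ shows that $I_d(tgx,u)=O(t^{-j})$ as $t\to\infty$, for all $d\geq j$ and all $u$, uniformly in $x\in B$ and $g\in G$. Using the identity once more, we find
$$I_d(tx,u)=\frac{i}{t\ip{x}{e_d}}I_{d-1}(tx,u)+O(t^{-d-1}).$$
Now $I_0(tx,u)=u(\zeta)\psi(tx,\zeta)$, and $\U(\chi_Pu)$ is a nonzero constant multiple of $I_N(\cdot,u)$. So by \eqref{eq:limit} there is $c>0$, independent of $u$, such that
$$\liminf_{t\to\infty}\ \inf_{x\in B}\ t^N|\U(\chi_Pu)(tx)|\geq c|u(\zeta)|.$$

Let $f=\F^{-1}(w^{-1/2}u)$, which is a Schwartz function, and $f_t(x)=t^{\mathbf N/p}f(tx)$. Then $\|f_t\|_{L^p(dw)}=\|f\|_{L^p(dw)}$ and
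$$S_tf_t(x)=t^{\mathbf N/p-\gamma}w(x)^{-1/2}\,\U(\chi_Pu)(tx).$$
Suppose that the partial integrals of every function in $L^p(dw)$ are bounded in $t$ at almost every point. Then Banach's principle on $B$ gives
$$\limsup_{t\to\infty}\ t^{\mathbf N/p-\gamma-N}|\F f(\zeta)|\leq C\|f\|_{L^p(dw)}.$$
Since $p_0=\mathbf N/(\gamma+N)$, this is impossible for $p<p_0$.

For $p=p_0$, take $f=\T_\phi f_0$, where $f_0\in\mathcal S(\R^N)$, $\phi\in C_c^\infty(U)$, and $\phi(\zeta)=1$. We obtain $|\F f_0(\zeta)|\leq C\|f_0\|_{L^p(dw)}$. Hence $E(-i\,\cdot,\zeta)\in L^{p'}(dw)$, where $p'=\mathbf N/\gamma$. But by \eqref{eq:limit}, $|E(-ix,\zeta)|^{p'}w(x)\sim\|x\|^{-N}$ for large $x$ in an open cone. This is a contradiction. \qed

\smallskip\noindent
{\bf Proof of part (B) for $p\geq p_1$.}
Now let $\zeta$ be a regular point of $\partial P$ nearest to the origin, and $e=\zeta/\|\zeta\|$. Since $B(0,\|\zeta\|)\subset P$, the polytope coincides near $\zeta$ with a half-space bounded by $H=\zeta+e^\perp$. By analyticity, $E(-ix,\zeta)\neq0$ for almost every $x$.

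Suppose that $f\mapsto S_1f(x)$ is bounded in the norm of $L^p(dw)$ for one such $x$. Then $K=\F^{-1}(\chi_PE(-ix,\cdot))$ belongs to $L^{p'}(dw)$, and so does $\T_\phi K$ for every $\phi\in C_c^\infty$. Take $\phi\geq0$ with $\phi(\zeta)=1$, supported close to $\zeta$, and put $u=w^{1/2}\phi\,E(-ix,\cdot)$. Then $w^{1/2}\T_\phi K=\U(\chi_Pu)$ and $\int_Hu\,dS\neq0$, where $dS$ is the Lebesgue measure on $H$. Integrating \eqref{eq:parts} over $P$ and using the unitarity of $\U$, we get
$$i\ip{y}{e}\,\U(\chi_Pu)(y)=\int_Hu\,\psi(y,\cdot)\,dS+F(y),\qquad F\in L^2(dy).$$
By \eqref{eq:limit} and dominated convergence, the modulus of the integral is bounded below on a tube
$$Z=\{te+z:t\geq t_0,\ z\perp e,\ \|z\|\leq\delta\},$$
on which also $w(y)\sim t^{2\gamma}$. Therefore $|\T_\phi K(y)|\geq ct^{-1-\gamma}$ on $Z$, outside a set $Z_0$ of finite Lebesgue measure. Since $p'\leq(2\gamma+1)/(\gamma+1)$,
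$$\int|\T_\phi K|^{p'}dw\geq c\int_{Z\setminus Z_0}t^{2\gamma-p'(1+\gamma)}\,dy\geq c\int_{Z\setminus Z_0}\frac{dy}t=\infty.$$
This contradiction completes the proof of Theorem \ref{teo:CH}. \qed

\end{document}
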